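\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SA}{{\mathscr A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\eps}{\epsilon}
\newcommand{\rN}{{\sf N}}
\newcommand{\rS}{{\sf S}}
\newcommand{\rW}{{\sf W}}
\newcommand{\rE}{{\sf E}}
\newcommand{\rC}{{\sf C}}
\newtheorem{theorem}{Theorem}

\title{Edge modes, transparent lines, and the higher symmetries of lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kapustin and Spodyneiko attached a crossed square of groups to a two-dimensional lattice gauge theory and exhibited subgroups of its $\pi_2$ in examples. We compute $\pi_2$ and its quadratic function $q$ exactly, for every translation-invariant Pauli Gauss law without central observables and for every compact Lie gauge group. In the Pauli case $\pi_2$ is only the transparent part of the 1-form symmetry, and $q=\pm1$. In particular, their results for twisted $\ZZ_n$ and $\ZZ_n\times\ZZ_n$ theories require $2s=0$ mod $n$. Imposing the Gauss law only in a half-plane removes this defect: $\pi_2$ becomes the whole 1-form symmetry group, $q$ becomes the topological spin, and every anomaly of a finite 1-form symmetry occurs. In every dimension $d\geq2$, the same modification gives crossed cubes with prescribed Whitehead brackets between higher-form symmetries.
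\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of a local quantum theory in $d$ spatial dimensions are expected to form a homotopy type, with the $p$-form symmetry \cite{gensym} appearing as $\pi_{p+1}$. Scalars contribute a $U(1)$ to $\pi_{d+1}$, and 't Hooft anomalies describe how the other homotopy groups interact with it. For $d=2$, the anomaly of a 1-form symmetry is a quadratic function $q:\pi_2\to U(1)$. Its polarization is the Whitehead bracket, and it measures the braiding of symmetry lines.

Kapustin and Spodyneiko \cite{KS}, building on \cite{KX1}, proposed to extract this homotopy type from the gauge-invariant circuits of a lattice model. In two dimensions these form a crossed square. They found subgroups of its $\pi_2$ in several abelian gauge theories, evaluated $q$ on them, and sketched an extension to crossed $d$-cubes. They did not determine $\pi_2$ or treat nonabelian gauge groups.

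Kapustin and Xu \cite{KX2} have since constructed the crossed cubes rigorously and computed the resulting spaces for spin systems with $d\le2$. They point out that their candidate for the higher symmetry type has vanishing Whitehead brackets $\pi_k\times\pi_l\to\pi_{k+l-1}$ for $k,l>1$, which is not expected of higher symmetries in general. Braiding can be detected by the index of Feng, Kobayashi, Chen and Ryu \cite{FKCR}, but that index takes the symmetry as an input. These authors also observe that \cite{KS} assumes that symmetry lines can be truncated without violating the Gauss law. The difference between truncated symmetry operators and symmetric operators is stressed by Xue \cite{Xue}.

In this paper we determine what the crossed square contains, and we modify it so that it contains the braiding too. We call the square of \cite{KS} the \emph{bulk square}. The \emph{edge square} is defined in the same way, with the Gauss law imposed only in a half-plane. Our results are as follows.
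\begin{enumerate}
\item Consider a translation-invariant Pauli Gauss law without central observables, with 1-form symmetry $\Gamma$ and spin $\theta$. The edge square has $(\pi_2,q)=(\Gamma,\theta)$. The bulk square has $\pi_2$ equal to the subgroup of lines that braid trivially with all of $\Gamma$. The gates of the circuits are arbitrary, not only Pauli or Clifford.
\item Every quadratic function on a finite abelian group is the pair $(\pi_2,q)$ of an edge square. For the twisted $\ZZ_n$ theory of \cite{KS}, the bulk square has $\pi_2=\ZZ_{\gcd(2s,n)}$ rather than a $\ZZ_n$ subgroup. The formulas of \cite{KS} hold for the edge square.
\item For a compact Lie gauge group with the ordinary Gauss law, $\pi_2$ of either square is exactly the part of the center that acts trivially on the matter.
\item In every dimension $d\ge2$, every bilinear mixed anomaly of a finite $p$-form and a finite $(d-p)$-form symmetry occurs as a Whitehead bracket in an edge cube.
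\end{enumerate}

Several ideas come from earlier work. Bulk anyons are known to be encoded in the boundary algebra of a topologically ordered state \cite{JNPW,Schuster,Liang}. For Pauli constraints which fix a unique state, Ruba and Yang \cite{RY2} identified the anyons with the localized characters of the boundary Pauli group modulo inner ones. Theorem \ref{thm:pauli} extends this to Gauss laws, which leave local degrees of freedom, and to arbitrary automorphisms. We use the polynomial formalism of \cite{Haah,RY1}, and Section 5.2 adapts the boson condensation of \cite{Ellison}. That the center of a gauge group controls the failure of additivity of its observables is explained in \cite{CHMP}; see also \cite{HSSS}.

Section 2 is an informal overview, and Section 3 defines the two squares. Section 4 computes them for Pauli Gauss laws, and Section 5 gives examples. Section 6 treats compact gauge groups, and Section 7 treats higher dimensions. Section 8 lists what remains open. Five technical facts are proved in the Appendix.

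We write $[u,v]=uvu^{-1}v^{-1}$ and $\Ad_u(a)=uau^{-1}$. A circuit always has finite depth and gates of bounded size. ``Near'' a set means within a bounded distance of it. Pauli operators modulo phases are written additively, and $\zeta=e^{2\pi i/n}$.

\section{A non-technical overview}

An element of $\pi_2$ is a point defect which can be created by a gauge-invariant string arriving from the left, and also by one arriving from the right. The obvious candidates are the halves of a 1-form symmetry line.

However, a closed symmetry line is the product of the Gauss law operators that it encloses. Suppose that a line $a$ braids nontrivially with a line $a'$. Then an open $a$-string fails to commute with an $a'$-loop around its endpoint. It therefore violates the Gauss law, and no local dressing can repair this. Only lines with trivial braiding can enter the bulk square.

This cannot be cured by a better use of the same observables. If the Gauss law consists of all the stabilizers of the toric code, the algebra of observables is $\CC$, although the 1-form symmetry is anomalous. Some information about the constraints themselves has to be kept.

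We keep it by dropping the Gauss law below the $x$-axis. The charge at the endpoint of a string can then be pushed across the boundary along a short tail. The left string, the right string and the tail form a T-junction, and $q$ becomes the Levin--Wen formula for the topological spin \cite{LW}. Most of the work goes into showing that there are no other elements of $\pi_2$.

\section{Crossed squares and the Gauss law}

We start with an unconstrained lattice system on $\ZZ^2$. A Gauss law is a group of local unitaries generated by elements of uniformly bounded support. A local operator is gauge-invariant if it commutes with this group. The algebra of observables $\SA$ consists of the gauge-invariant operators, modulo those which vanish once the constraints in some finite region are imposed.\footnote{This quotient is implicit in \cite{KS}. Without it the Gauss law operators would be nontrivial central elements, and $\pi_3$ would be larger than $U(1)$.}

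Let $H$ be the half-plane $y\ge0$. In the \emph{bulk theory} all constraints are imposed. In the \emph{edge theory} only those supported in $H$ are imposed, and gauge invariance and $\SA$ refer to these alone.

In either theory, let $P$, $M$, $N$ be the groups of automorphisms of $\SA$ generated by circuits with gauge-invariant gates near $H$, near the left half of the $x$-axis, and near its right half, respectively.\footnote{Ref.~\cite{KS} uses the lower half-plane for $P$. This has no effect on $\pi_2$, $\pi_3$ or $q$.} Let $L$ be the unitary group of $\SA$. For $\alpha\in M$ and $\beta\in N$, let $u_k$ and $v_k$ be the products of their gates within a large distance $k$ of the origin, and put
\begin{align}\label{eq:eta}
\eta(\alpha,\beta)=[u_k,v_k]=\alpha(v_k)v_k^{-1}=u_k\,\beta(u_k)^{-1}.
\end{align}
For unconstrained systems, it is shown in \cite{KX1} that $\eta$ is independent of all choices and satisfies the axioms of a crossed square. The argument uses only that operators with disjoint supports commute. By the last two expressions in (\ref{eq:eta}), the class of $\eta$ in $\SA$ depends only on the action of $\alpha$ and $\beta$ on $\SA$. The axioms therefore hold for $(L,M,N,P,\eta)$.

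The homotopy groups are the homology of the complex $L\to M\rtimes N\to P$ \cite{KS}. Thus $\pi_3$ is the group of central unitaries, which will be $U(1)$ in all our two-dimensional models. A cycle in $M\rtimes N$ has the form $(\alpha,\alpha^{-1})$, and \cite{KS} assigns to it $q=\eta(\alpha,\alpha^{-1})^{-1}$. Expanding $\eta(\alpha,\alpha\alpha^{-1})=1$, we find
\begin{align}\label{eq:pi2}
\pi_2=(M\cap N)/\Ad(L),\qquad q(\alpha)=\eta(\alpha,\alpha).
\end{align}

For each $\alpha\in M\cap N$ there are half-strips $\Sigma_L=(-\infty,r]\times[-r,r]$ and $\Sigma_R=[-r,\infty)\times[-r,r]$ with the following property: $\alpha$ fixes every observable supported outside $\Sigma_L$, and every observable supported outside $\Sigma_R$. It need not fix a Wilson loop around the origin, since such a loop meets both.

\section{Pauli gauge theories in two dimensions}

\subsection{Charges and symmetry lines}

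Let each site carry a fixed number of $n$-level systems. Let $\cP$ be the group of local Pauli operators modulo phases, with $U_pU_{p'}=\zeta^{\langle p,p'\rangle}U_{p'}U_p$. Allowing infinite supports gives a compact group $\hat\cP$, the Pontryagin dual of $\cP$. The translations $\tau_1,\tau_2$ make $\cP$ a finitely generated module over $R=\ZZ_n[\tau_1^{\pm1},\tau_2^{\pm1}]$. We also use the subrings $R_+=\ZZ_n[\tau_1^{\pm1},\tau_2]$ and $R_-=\ZZ_n[\tau_1^{\pm1},\tau_2^{-1}]$. All three rings are Noetherian.

A Pauli Gauss law is a translation-invariant subgroup $\cS\subset\cP$ of commuting operators, with phases chosen so that $s\mapsto U_s$ is a homomorphism. We assume that the bulk algebra has trivial center, that is,
\begin{align}\label{eq:closed}
\cS^{\perp\perp}=\cS,
\end{align}
where $\perp$ is taken in $\cP$. This can always be arranged by adding the central Pauli operators to the constraints.

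Let $\cS_H$ be the part of $\cS$ supported in $H$. We write $\cS_0$ for the imposed constraints, so that $\cS_0=\cS$ in the bulk theory and $\cS_0=\cS_H$ in the edge theory. Put $\cT=\cS_0^\perp$. Then $\SA$ has a basis $U_t$ with $t\in\cT/\cS_0$. In the edge theory, $\cT$ contains $\cS^\perp$ and all Pauli operators outside $H$. Hence $\cT^\perp=\cS_0$ in both theories, and $\pi_3=U(1)$.

Choose generators $s_1,\dots,s_m$ of $\cS_H$ over $R_+$. Let $F$ be the group of finitely supported functions $\ZZ^2\to\ZZ_n^m$, and $\hat F$ the group of all such functions. The generators define a map $\sigma:F\to\cP$ with image $\cS$, which sends the functions supported in $H$ onto $\cS_H$. The syndrome $\sigma^\dagger p$ of a Pauli operator is defined by
\begin{align}\label{eq:adj}
\eps\cdot\sigma^\dagger p=\langle p,\sigma\eps\rangle .
\end{align}
Both maps extend to infinite supports, and $\sigma^\dagger\sigma=0$. Eq.~(\ref{eq:adj}) remains true whenever every thickening of the support of $p$ meets the support of $\eps$ in a finite set.

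A \emph{relation} is an $\eps\in\hat F$ with $\sigma\eps=0$. It is a possibly infinite product of constraints which equals the identity. We define the 1-form symmetry group $\Gamma$ as the group of relations modulo limits of finite relations. The dual notion is a \emph{charge}, an element of $F$ orthogonal to all finite relations. Let $Q$ be the group of charges modulo $\sigma^\dagger\cP$. By Pontryagin duality, the dot product identifies $\Gamma$ with the dual of $Q$. Both groups are finite (Appendix, part 1).

Given a relation $\eps$, let $\eps_H$ be its restriction to $H$. Then $w=\sigma\eps_H$ is supported near the $x$-axis. This is the symmetry line. Let $t_W$ be the part of $w$ with $x\le0$, and put
\begin{align}
t_E=t_W-w,\qquad t_S=t_W+\sigma\eps_{SW},
\end{align}
where $\eps_{SW}$ is the restriction of $\eps$ to the quadrant $x\le0$, $y<0$. The three strings run west, east and south from the origin. They have the same syndrome $c$, which is therefore finitely supported and is a charge. The spin of the line is given by the T-junction formula \cite{LW}
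\begin{align}\label{eq:theta}
\theta(\eps)=\zeta^{\langle t_S,t_W\rangle+\langle t_W,t_E\rangle+\langle t_E,t_S\rangle}=\zeta^{\langle t_S,w\rangle}=\zeta^{\eps_H\cdot c}.
\end{align}
Here we used $\langle t_W,t_E\rangle=0$, which holds because the supports are disjoint.

The polarization of $\theta$ is the braiding:
\begin{align}\label{eq:b}
b(\eps,\eps')=\frac{\theta(\eps+\eps')}{\theta(\eps)\theta(\eps')}=\zeta^{\eps'\cdot c}.
\end{align}
To see this, note that $\sigma\eps'_{SW}=t'_S-t'_W$ and $\sigma\eps'_{SE}=t'_E-t'_S$. Applying (\ref{eq:adj}) gives
\[
\eps'_{SW}\cdot c+\eps'_{SE}\cdot c=\langle t_E,t_S'-t'_W\rangle+\langle t_W,t'_E-t'_S\rangle=\langle t'_S,w\rangle=\eps_H\cdot c'.
\]
Adding $\eps'_H\cdot c$ to both sides proves (\ref{eq:b}). We call $\eps$ \emph{transparent} if $b(\eps,\eps')=1$ for all $\eps'$. By (\ref{eq:b}), this happens exactly when $c\in\sigma^\dagger\cP$.

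\begin{theorem}\label{thm:pauli}
For a Pauli Gauss law satisfying (\ref{eq:closed}), the edge square has $\pi_2\cong\Gamma$ and $q=\theta$. For the bulk square, $\pi_2$ is the transparent subgroup of $\Gamma$, and $q$ is the restriction of $\theta$.
\end{theorem}

In the bulk square $q$ is thus a homomorphism, and $q(a)^2=b(a,a)=1$. The proof takes up the next three subsections.

\subsection{String automorphisms and their anomalies}

Call a relation \emph{admissible} if there is a finite $p$ such that $t_W-p$ commutes with $\cS_0$. In the bulk theory this means that $c\in\sigma^\dagger\cP$, so the admissible relations are the transparent ones. In the edge theory every relation is admissible: take for $p$ the string $t_S$, cut off far below the axis.

For admissible $\eps$, put $u=t_W-p$ and $v=t_E-p$. Their difference $w$ is an infinite sum of imposed constraints. Hence they define the same automorphism of $\SA$,
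\begin{align}
\alpha_\eps(U_t)=\zeta^{\langle u,t\rangle}U_t=\zeta^{\langle v,t\rangle}U_t .
\end{align}

We claim that $\alpha_\eps\in M\cap N$. Let $w_j$ be the part of $w$ with $x\le j$. Since $w_j-w_0$ is finite, there is a finite $p_j$ such that $w_j-p_j$ commutes with $\cS_0$; we take $p_0=p$. The condition on $p_j$ involves only the syndrome of $w_j$, and up to horizontal translation this takes finitely many values. So the $p_j$ can be chosen within a fixed distance of $(j,0)$. The elements
\[
g_j=(w_j-p_j)-(w_{j-1}-p_{j-1})
\]
are then gauge-invariant gates of bounded size. They satisfy $u=\sum_{j\le0}g_j$ and $v=-\sum_{j>0}g_j$. Pauli gates commute up to phases, so they can be arranged in finitely many layers. This proves the claim.

Two choices of $p$ differ by an element of $\cT$, which changes $\alpha_\eps$ by an inner automorphism. Thus $\eps\mapsto[\alpha_\eps]$ is a homomorphism from admissible relations to $\pi_2$. By (\ref{eq:eta}) and (\ref{eq:pi2}), $q(\alpha_\eps)=\zeta^{\langle u,v\rangle}$, and
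\[
\langle u,v\rangle=\langle p,t_W-t_E\rangle=\eps_H\cdot\sigma^\dagger p=\eps_H\cdot c .
\]
The last step uses that $\sigma^\dagger p$ and $c$ agree in $H$. Hence $q(\alpha_\eps)=\theta(\eps)$.

\subsection{Every element of $\pi_2$ is a string automorphism}

Let $\alpha\in M\cap N$ be generated by arbitrary gates. We first reduce it to a Pauli automorphism.

Let $\cT'\subset\cT$ be the subgroup generated by $\cS_0$, the elements supported outside $\Sigma_L$, and the elements supported outside $\Sigma_R$. Then $\alpha$ fixes $U_t$ for $t\in\cT'$. The group $\cT$ is generated by elements of uniformly bounded diameter (Appendix, part 2), and only finitely many of these meet both half-strips. So $\cT'$ has finite index in $\cT$. Since the pairing on $\cT/\cS_0$ is nondegenerate, the commutant $D\subset\SA$ of $\{U_t:t\in\cT'\}$ is finite-dimensional.

For $t\in\cT$ consider the linear map
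\begin{align}
a\mapsto\alpha(U_t)\,a\,U_t^{-1}.
\end{align}
It preserves $D$, because $\alpha(U_t)$ and $U_t$ have the same commutation relations with the operators fixed by $\alpha$. The phases in the product of two Pauli operators cancel between the two factors, so these maps form a representation of the abelian group $\cT$ on $D$. Let $a\neq0$ be a common eigenvector:
\begin{align}\label{eq:eigen}
\alpha(U_t)\,a=\chi(t)\,a\,U_t .
\end{align}
Then $a^*a$ commutes with every $U_t$, so it is a scalar, and we may take $a$ to be unitary. Modulo $\Ad_a$, the automorphism $\alpha$ is therefore $U_t\mapsto\chi(t)U_t$. By (\ref{eq:eigen}), the character $\chi$ is trivial on $\cT'$.

We can extend $\chi$ to a character of $\cP$ which is trivial on all Pauli operators outside $\Sigma_L$. We can do the same with $\Sigma_R$. This gives $u,v\in\hat\cP$, supported in $\Sigma_L$ and $\Sigma_R$, such that $\chi(t)=\zeta^{\langle u,t\rangle}=\zeta^{\langle v,t\rangle}$ for $t\in\cT$.

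The difference $u-v$ commutes with $\cT$, so it lies in the closure of $\cS_0$. By compactness, $u-v=\sigma\xi$ for some $\xi\in\hat F$, and in the edge theory $\xi$ can be taken to be supported in $H$. Since $\sigma\xi$ vanishes outside a strip, $\xi$ agrees with a relation $\eps_+$ far above the strip and with a relation $\eps_-$ far below it (Appendix, part 3). In the edge theory we take $\eps_-=0$.

Put $\eps=\eps_+-\eps_-$ and $\xi'=\xi-\eps_--\eps_H$. Then $\xi'$ is supported in a strip, and in the edge theory also in $H$. Moreover $u-v=w+\sigma\xi'$, where $w$ is the line of $\eps$. Splitting $\xi'$ into its left and right halves, we get
\begin{align}
u-t_W-\sigma\xi'_L=v-t_E+\sigma\xi'_R .
\end{align}
The two sides are supported in opposite half-strips, so both equal a finite element $-p$. Thus $u=t_W-p+\sigma\xi'_L$. Now $u$ commutes with $\cS_0$, and $\sigma\xi'_L$ commutes with all of $\cT$. It follows that $\eps$ is admissible and $[\alpha]=[\alpha_\eps]$.

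\subsection{Inner string automorphisms}

It remains to show that $\alpha_\eps$ is inner exactly when $\eps$ is trivial in $\Gamma$.

Suppose that $\eps$ is a limit of finite relations. The module of finite relations is finitely generated, so by compactness $\eps$ is an infinite sum of multiples of translates of its generators. Subtracting from $\eps_H$ the terms contained in $H$ leaves a function $\xi'$ supported in $H$ and near the axis, with $w=\sigma\xi'$. Then $t_W-p-\sigma\xi'_L$ is a finite element of $\cT$, and it implements $\alpha_\eps$.

Conversely, let $e$ be any charge. Since $Q$ is finite, some powers $\tau_1^\ell,\tau_2^\ell$ act trivially on it. So there are $h_1,h_2\in\cP$ with $\sigma^\dagger h_i=(\tau_i^\ell-1)e$. Adding up their translates around the square with corners $(\pm k\ell,\pm k\ell)$ gives a Wilson loop $W$ with $\sigma^\dagger W=0$. Its left side $W_0$, oriented upward, has syndrome $\tau_1^{-k\ell}(\tau_2^{k\ell}-\tau_2^{-k\ell})e$. For large $k$ only this side meets $u$, and
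\begin{align}
\langle W,u\rangle=\langle W_0,w\rangle=\eps_H\cdot\sigma^\dagger W_0=\eps\cdot e .
\end{align}
An inner automorphism fixes all sufficiently large loops. If $\alpha_\eps$ is inner, then $\eps\cdot e=0$ for every charge $e$, and $\eps$ is trivial in $\Gamma$. This completes the proof of Theorem \ref{thm:pauli}. It also shows that $\theta$ is a well-defined quadratic function on $\Gamma$.

\section{Gauge theories with modified Gauss laws}

\subsection{Twisted $\ZZ_n$ and $\ZZ_n\times\ZZ_n$ theories}

Let $G=\ZZ_n^k$, and let $\beta:G\times G\to\ZZ_n$ be bilinear. A basis state is a $G$-valued 1-cochain $a$ on the square lattice. Edges point right or up and belong to the site at which they start. Let $X(\lambda)$ be the shift $a\mapsto a+\lambda$, and let $NE(v)$ be the plaquette whose lower left corner is $v$. For a finitely supported 0-cochain $\eps$, the Gauss law operator is
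\begin{align}\label{eq:gauss}
A(\eps)=X(\delta\eps)\,\zeta^{B(\eps,a)},\qquad B(\eps,a)=\sum_v\beta\big(\eps(v),\delta a(NE(v))\big).
\end{align}
These operators commute and include all the models of \cite{KS}.

If an infinite product of them has finite support, then $\eps$ is constant outside a finite set. Constants are relations. It follows that (\ref{eq:closed}) holds and that $\Gamma=G$.

The line of $g\in G$ is the product of the constraints at the vertices with $y\ge1$. It shifts by $g$ the vertical edges between $y=0$ and $y=1$, and it contains the Wilson line $\zeta^{\beta(g,\sum a)}$ along $y=1$. The Wilson line in $t_W$ ends at the vertex $(1,1)$, and the shift in $t_W$ creates a flux in the plaquette $NE(0,0)$. The syndrome is therefore
\[
c=\beta(g,\cdot)\ \text{ at }(1,1),\qquad c=\beta(\cdot,g)\ \text{ at }(0,0).
\]
Only the first vertex enters (\ref{eq:theta}), while both enter (\ref{eq:b}):
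\begin{align}\label{eq:thetabeta}
\theta(g)=\zeta^{\beta(g,g)},\qquad b(g,h)=\zeta^{\beta(g,h)+\beta(h,g)}.
\end{align}

The twisted $\ZZ_n$ theory of \cite{KS} has $\beta(m,m')=smm'$. Their $\ZZ_n\times\ZZ_n$ theory has $\beta\big((m,k),(m',k')\big)=s(mk'+km')$. With $n'=\gcd(2s,n)$, Theorem \ref{thm:pauli} gives
\begin{center}
\begin{tabular}{l|c|c|c}
theory & bulk $\pi_2$ & edge $\pi_2$ & edge $q$\\ \hline
twisted $\ZZ_n$ & $\ZZ_{n'}$ & $\ZZ_n$ & $\exp(2\pi i\,sm^2/n)$\\
$\ZZ_n\times\ZZ_n$ & $\ZZ_{n'}\times\ZZ_{n'}$ & $\ZZ_n\times\ZZ_n$ & $\exp(4\pi i\,smk/n)$
\end{tabular}
\end{center}
For the two $\ZZ_2$ theories, the subgroup found in \cite{KS} is thus all of $\pi_2$. On the other hand, for the twisted $\ZZ_3$ theory with $s=1$ the bulk $\pi_2$ is trivial. For the $\ZZ_n\times\ZZ_n$ theory the bulk $q$ is always trivial.

The discrepancy with Sections 5.2 and 5.3 of \cite{KS} can be seen directly. The string in their Fig.~10 has a flux and the end of a Wilson line at the same vertex. The two contributions to the Gauss law add up rather than cancel, so the string commutes with that constraint only up to the phase $\zeta^{2s}$. If the Gauss law is imposed only above this vertex, the string is gauge-invariant. This is why their formulas agree with the last two columns of the table.

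\subsection{Arbitrary anomalies}

Eq.~(\ref{eq:thetabeta}) does not give every quadratic function. For example, it misses the semion, for which $\Gamma=\ZZ_2$ and $\theta(1)=i$. The remaining cases are obtained by condensing bosons, as in \cite{Ellison}.

\begin{theorem}\label{thm:all}
Every quadratic function $\theta$ on a finite abelian group $\Gamma$ is the pair $(\pi_2,q)$ of the edge square of a Pauli Gauss law. It is the pair $(\pi_2,q)$ of the bulk square of a Pauli Gauss law satisfying (\ref{eq:closed}) if and only if $\theta$ is a homomorphism to $\{\pm1\}$.
\end{theorem}

The second statement follows from the first and Theorem \ref{thm:pauli}. To prove the first, write $\Gamma=\bigoplus_{i=1}^k\ZZ_{n_i}$ with generators $e_i$, and let $n=2|\Gamma|$. Since $\theta(e_i)^2=b(e_i,e_i)$, there are $\beta_{ij}\in\ZZ_n$ with
\[
\zeta^{\beta_{ii}}=\theta(e_i),\qquad \zeta^{\beta_{ij}}=b(e_i,e_j)\ \ (i<j),\qquad\beta_{ij}=0\ \ (i>j).
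\]
This defines a bilinear form on $G=\ZZ_n^k$ such that $\zeta^{\beta(g,g)}$ is the pullback of $\theta$. Let $K$ be the kernel of $G\to\Gamma$. Then
\begin{align}\label{eq:K}
\beta(\kappa,g)=-\beta(g,\kappa),\qquad\beta(\kappa,\kappa')=0\qquad(\kappa,\kappa'\in K,\ g\in G).
\end{align}
The first identity holds because $b$ is pulled back from $\Gamma$. The second follows from $b(e_i,e_j)^{n_i}=1$ and $\theta(e_i)^{n_i^2}=1$.

We supplement (\ref{eq:gauss}) with the constraints $C(\mu)=X(\mu)\zeta^{\psi(\mu,a)}$, where $\mu$ is a $K$-valued 1-cochain and
\begin{align}
\psi(\mu,a)=\sum_f\Big(\beta(\mu_l,a_t)-\beta(\mu_b,a_r)+\beta\big(\delta\mu(f),a_b+a_r\big)\Big).
\end{align}
The subscripts denote the left, top, bottom and right edges of the plaquette $f$. Collecting the coefficient of each $\eps(v)$, and using (\ref{eq:K}), one finds
\[
\psi(\delta\eps,a)=B(\eps,a),\qquad
\psi(\mu,\delta\eps)=-\sum_v\beta\big(\delta\mu(NE(v)),\eps(v)\big)=B(\eps,\mu),\qquad\psi(\mu,\mu')=0 .
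\]
The last two identities show that all the constraints commute. The first shows that $C(\delta\eps)=A(\eps)$ when $\eps$ is $K$-valued. A finite product $A(\eps)C(\mu)$ can be a scalar only if $\delta\eps+\mu=0$. Then $\eps$ is $K$-valued and the product equals $1$, so the constraints are consistent.

We may count suitably placed $A$'s and $C$'s among the generators $s_i$. Any other generators can be eliminated by finite relations. An infinite relation $(\eps,\mu)$ has $\delta\eps+\mu=0$, so $\eps$ is constant modulo $K$. It is a limit of finite relations exactly when $\eps$ is $K$-valued. Hence the 1-form symmetry group is $G/K=\Gamma$.

Similarly, if $\delta\eps+\mu$ has finite support, subtracting a relation makes both $\eps$ and $\mu$ finitely supported. This proves (\ref{eq:closed}). Finally, each class in $\Gamma$ is represented by a constant relation $(g,0)$, whose spin is given by (\ref{eq:thetabeta}). Theorem \ref{thm:all} now follows from Theorem \ref{thm:pauli}.

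\section{Compact gauge groups}

\subsection{The Hilbert space}

Let $G$ be a compact Lie group, which may be finite or disconnected. Each edge carries $L^2(G)$. Each vertex carries a matter space $\CC\oplus V$, where $V$ is a finite-dimensional self-conjugate representation, possibly zero. All bounded operators on finitely many edges and vertices count as local. The ordinary Gauss law is imposed at all vertices in the bulk theory, and at those with $y\ge1$ in the edge theory. We call these vertices constrained. Let $Z_0$ be the subgroup of the center of $G$ that acts trivially on $V$.

\begin{theorem}\label{thm:compact}
For both the bulk and the edge square, $\pi_2\cong Z_0$, $\pi_3=U(1)$ and $q=1$.
\end{theorem}

For example, pure $SU(N)$ theory has $\pi_2=\ZZ_N$, and $\pi_2$ becomes trivial when fundamental matter is added.

Let $\Omega$ be the product of the constant functions on the edges and the matter vacua. Let $\cH$ be the gauge-invariant subspace of the infinite tensor product based on $\Omega$. The projector $e_j$ onto the vacuum of an edge or vertex $j$ is gauge-invariant. Products of the $e_j$ converge to the projector onto $\Omega$, and $\Omega$ is cyclic. So $\SA$ acts irreducibly on $\cH$.

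We will use the following fact (Appendix, part 4).
\begin{itemize}
\item[$(\star)$] Let $X$ be a connected region with infinitely many plaquettes and matter sites. Assign irreducible representations of $G$, almost all trivial, to the constrained vertices that $X$ touches. Their product occurs in the Hilbert space of $X$ if and only if $X$ touches an unconstrained vertex or the total $Z_0$ charge is trivial.
\end{itemize}
A nonzero observable in a box has a nonzero block in which the interior constrained vertices carry no charge. By $(\star)$, this block can be matched by the complement of the box. So $\SA$ acts faithfully on $\cH$, and $\pi_3=U(1)$.

For $z\in Z_0$ and an integer $h\geq1$, let $X_z$ multiply by $z$ the vertical edges between $y=h$ and $y=h+1$ with $x<-h$. Its gates are gauge-invariant. The product over the whole row is the gauge transformation by $z$ at all vertices above the row, so it acts trivially on $\SA$. Hence $\Ad_{X_z}\in M\cap N$. Changing $h$ changes $X_z$ by a gauge transformation and a finite string.

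This defines a homomorphism $Z_0\to\pi_2$. It is injective, because $\Ad_{X_z}$ multiplies a large Wilson loop by the value of its central character at $z$. All the gates commute, so $q=1$ on the image. It remains to prove surjectivity.

\subsection{Kinematic symmetries}

Let $\alpha\in M\cap N$, and choose $h>r+1$. We divide the matter sites and the midpoints of edges into five regions. The regions $\rN$ and $\rS$ are $y>h+\frac34$ and $y<-h-\frac34$. The lines $x=\pm(h+\frac14)$ cut the remaining strip into $\rW$, $\rC$ and $\rE$. Each vertex touches at most two regions. The automorphism $\alpha$ fixes all observables in $\rN\cup\rW\cup\rS$ and all observables in $\rN\cup\rE\cup\rS$.

First we implement $\alpha$ on $\cH$. Let $\omega$ be the state of $\Omega$. The state $\omega\circ\alpha^{-1}$ equals $1$ on every $e_j$ with $j\notin\rC$, and it is normal on each local algebra. It is therefore given by a density matrix on the gauge-invariant vectors that differ from $\Omega$ only in $\rC$. Being pure, it is the state of a single vector $\Psi\in\cH$. The formula $Ya\Omega=\alpha(a)\Psi$ defines a unitary $Y$ with $\alpha=\Ad_Y$.

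Let $\rho$ assign an irreducible representation of $G$ to each constrained vertex that touches two regions, almost all of them trivial. As usual in lattice gauge theory \cite{Donnelly},
\begin{align}
\cH=\bigoplus_\rho\ \cH_\rN^\rho\otimes\cH_\rS^\rho\otimes\cH_\rW^\rho\otimes\cH_\rE^\rho\otimes\cH_\rC^\rho ,
\end{align}
where each factor is a multiplicity space depending only on the labels on the boundary of its region. We keep only the $\rho$ for which the summand is nonzero. The observables in a union of regions generate all operators on the corresponding factors that preserve the labels on the boundary of the union. This is because they generate the commutant of the compact gauge group acting on that union.

Since $Y$ commutes with the observables in each of the four outer regions, $Y=\bigoplus_\rho Y_\rho$, with $Y_\rho$ acting on $\cH^\rho_\rC$. Commutation with the observables in $\rN\cup\rW\cup\rS$ shows that $Y_\rho=Y_{\rho'}$ if $\rho$ and $\rho'$ differ only on the interfaces $\rN\rW$ and $\rS\rW$. The same holds for the interfaces $\rN\rE$ and $\rS\rE$.

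Let $c\in\Hom(Z_0,U(1))$ be the total charge on the interface $\rN\rW$. Suppose that $\rho$ and $\rho'$ have the same $c$ and the same labels on $\partial\rC$. Neutrality of $\rN$, and in the bulk theory also of $\rW$ and $\rE$, shows that they have the same total charge on each interface. By $(\star)$, the labelling equal to $\rho'$ on $\rN\rW$ and $\rS\rW$ and to $\rho$ elsewhere also occurs. Passing through it, we get $Y_\rho=Y_{\rho'}$.

Again by $(\star)$, every $c$ occurs together with every labelling of $\partial\rC$ for which $\cH_\rC^\rho\ne0$. Therefore
\begin{align}
Y=\sum_c y_cE_c,\qquad X_z=\sum_c c(z)E_c ,
\end{align}
where $E_c$ projects onto the charge $c$, and each $y_c$ is a unitary observable in $\rC$.

Finally, let $W$ be a large Wilson loop around $\rC$, in an irreducible representation chosen so that $WE_c=E_{cc'}W$. Every $c'$ can be obtained in this way. With $Y'=\sum_cy_{cc'}E_c$ we have
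\[
WY'=YW=\alpha(W)Y .
\]
Apply this to a vector $\Phi$ that differs from $\Omega$ only in a box containing $\rC$. Take the loop so large that $W$ and $\alpha(W)$ are supported outside the box. Both sides are then product vectors:
\[
Y'\Phi\otimes W\Omega=Y\Phi\otimes\alpha(W)\Omega .
\]
So $Y'\Phi$ is a multiple of $Y\Phi$, with a coefficient independent of $\Phi$. Such vectors are dense as the box grows, and hence $y_{cc'}=\lambda(c')y_c$ for a scalar $\lambda(c')$. The function $\lambda$ is a character, so $\lambda(c)=c(z)$ for some $z\in Z_0$. Thus $Y=y_1X_z$, which proves Theorem \ref{thm:compact}.

\section{Generalization to higher dimensions}

Let $O=[0,\infty)^d$. For $I\subset\{1,\dots,d\}$, let $O_I$ be the face of $O$ on which $x_i=0$ for all $i\in I$. We impose the Gauss law only in $O$, with a convenient choice near the boundary. Let $M_I$ be the group of automorphisms generated by gauge-invariant circuits near $O_I$, except that for the vertex of $O$ we take the unitary observables. The maps $\mu_i:M_I\to M_{I\setminus i}$ are inclusions or $\Ad$. The pairings $h:M_I\times M_J\to M_{I\cup J}$ are commutators, or are given by (\ref{eq:eta}) when $O_I\cap O_J$ is the vertex.

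Without constraints, these data form a crossed $d$-cube by Theorem E of \cite{KX2}. Gauge-invariant circuits form a subcube. Indeed, in $[\alpha,\beta]$ one may drop the gates of $\alpha$ far from $O_J$, and what remains is a gauge-invariant circuit near $O_I\cap O_J$. As in Section 3, the subcube descends to $\SA$. We call the result the \emph{edge cube}. Its classifying space \cite{Loday,ES} has $U(1)\subset\pi_{d+1}$.

\begin{theorem}\label{thm:higher}
Let $d=p+p'$ with $p,p'\ge1$. Let $\phi:\Gamma\times\Gamma'\to U(1)$ be a bilinear function on finite abelian groups. There is a lattice gauge theory whose edge cube has homomorphisms $\Gamma\to\pi_{p+1}$ and $\Gamma'\to\pi_{p'+1}$ with Whitehead bracket $\phi^{\pm1}$.
\end{theorem}

In particular, both homomorphisms are injective if $\phi$ is nondegenerate.

To prove the theorem, let $a$ be a $\Gamma$-valued $p$-cochain on the cubic lattice. A $\Gamma$-valued $p'$-chain $\lambda$ of the dual lattice defines a shift $X(\lambda)$ of $a$. A $\Gamma'$-valued $p$-chain $\gamma$ of the original lattice defines the operator $Z(\gamma)$ of multiplication by $\prod_f\phi(a(f),\gamma(f))$. Their commutator is given by $\phi$ and the intersection pairing. The Gauss law requires that $X$ and $Z$ equal $1$ on boundaries.

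Let $O'=O+o$, where the first $p$ coordinates of $o$ are $+\frac12$ and the remaining $p'$ are $-\frac12$. Its faces $O'_I$ are chains of the dual lattice. In the edge theory, we impose the $X$-constraints for the dual $(p'+1)$-cells in $O'$, and the $Z$-constraints for the $(p+1)$-cells in $O$. For $g\in\Gamma$ and $g'\in\Gamma'$ put
\begin{align}
x_I=X(g\,O'_I)\quad(|I|=p),\qquad y_J=Z(g'\,O_J)\quad(|J|=p').
\end{align}

These are gauge-invariant circuits. To see this, note that an $X$-gate is gauge-invariant if it is a boundary, or if its dual cell is disjoint from $O$. The boundary of $O'_I$ is disjoint from $O$, because each of its faces has $p+1$ fixed coordinates, and at least one of them equals $-\frac12$. Sweep $O'_I$ by one step in the negative $i$th direction, for some $i\in I$. This writes $O'_I$ as the sum of its translate, the sweep of its boundary, and the boundaries of the swept cells. The first two chains are disjoint from $O$, so all the resulting gates are gauge-invariant. The same argument applies to $y_J$, since each face of $\partial O_J$ has $x_i=0$ for some $i\le p$ and is disjoint from $O'$.

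Circuits with Pauli gates form a subcube in which all pairings are scalars. Modulo scalars it is a cube of abelian groups, and it has a total complex with differential $\sum_i\pm\mu_i$. Orient the faces so that these signs are the incidence numbers of $O$. Then the component of the differential of $x=(x_I)$ at a set $I_0$ of size $p-1$ is $X(g\,\partial O'_{I_0})$. This is an infinite product of imposed constraints, so it acts trivially on $\SA$. Hence $x$ is a cycle, and likewise so is $y=(y_J)$.

By part 5 of the Appendix, $x$ and $y$ define elements of $\pi_{p+1}$ and $\pi_{p'+1}$ of the subcube, with Whitehead bracket
\begin{align}\label{eq:bracket}
[x,y]=\prod_{I\sqcup J=\{1,\dots,d\}}h(x_I,y_J)^{\pm1}.
\end{align}
For complementary $I$ and $J$, the faces $O'_I$ and $O_J$ meet only if $o_i>0$ for all $i\in I$. So only $I=\{1,\dots,p\}$ contributes. For this $I$ there is a single intersection point, and $[x,y]=\phi(g,g')^{\pm1}$. The inclusion of the subcube into the edge cube preserves Whitehead brackets and is the identity on $U(1)\subset\pi_{d+1}$. This proves Theorem \ref{thm:higher}.

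\section{Concluding remarks}

For the models of Sections 4--6, the triple $(\pi_2,\pi_3,q)$ is now known exactly. It determines the homotopy type of the universal cover of the crossed square. For Pauli Gauss laws, the bulk square sees only transparent bosons and fermions, and the remaining anomalies appear once edge modes are allowed.

We have not computed $\pi_1$ or its interaction with $\pi_2$. For $d\ge3$, we have realized all bilinear mixed anomalies but have not determined the full homotopy groups of the edge cube. We expect these to receive further contributions from quantum cellular automata on the faces. It would also be interesting to extend Theorem \ref{thm:pauli} to twisted nonabelian Gauss laws.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\subsection*{1. $Q$ is finite}

This is the argument of \cite{Haah,RY1}, which needs only (\ref{eq:closed}). Pairing with the translates of a finite set of generators of $\cS^\perp$ maps $\cP$ to a free module $R^j$, with kernel $\cS^{\perp\perp}=\cS$. Let $C$ be the cokernel. Up to the involution $\tau_i\mapsto\tau_i^{-1}$, the module of charges is $\Hom_R(\cS,R)$, and $\cP\cong\Hom_R(\cP,R)$. Hence
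\[
Q\cong\Ext^1_R(\cP/\cS,R)\cong\Ext^2_R(C,R).
\]
The ring $R$ is Gorenstein of dimension two, so its localization at a prime of height at most one has injective dimension at most one. Thus $Q$ is finitely generated and supported only at maximal ideals. It has finite length, and the residue fields of $R$ are finite.

\subsection*{2. $\cT$ has generators of bounded diameter}

The $R$-module $\cS^\perp$ is finitely generated, which settles the bulk case. In the edge theory $\cT$ is an $R_-$-module containing $\cS^\perp$. The map $\sigma^\dagger$ embeds $\cT/\cS^\perp$ into the finitely generated $R_-$-module of finite syndromes supported in $y<0$. So $\cT$ is generated by $\cS^\perp$ and translates of finitely many further elements.

\subsection*{3. Relations on a half-plane extend to the plane}

Suppose that $\sigma\xi$ vanishes for $y\ge h$. The elements of $\sigma^\dagger\cP$ supported in $H$ form a finitely generated $R_+$-module. Choosing preimages of its generators, we find an $r$ with the following property: every element of $\sigma^\dagger\cP$ supported in $y\ge h+r$ is the syndrome of a finite operator supported in $y\ge h$. By (\ref{eq:adj}), $\xi$ is orthogonal to all such elements.

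We can therefore consistently define a homomorphism to $\ZZ_n$ which is zero on $\sigma^\dagger\cP$ and is the dot product with $\xi$ on the functions supported in $y\ge h+r$. It extends to $F$, because $\ZZ_n$ is an injective $\ZZ_n$-module. The extension is a relation that agrees with $\xi$ for $y\ge h+r$. The argument for a lower half-plane is the same.

\subsection*{4. Proof of $(\star)$}

Necessity is clear, since a constant gauge transformation in $Z_0$ acts trivially. For sufficiency, let $\pi$ be the given representation. Choose a finite connected subgraph of $X$ containing all the vertices at which $\pi$ is nontrivial, and an unconstrained vertex if there is one. A compact Lie group has a dense finitely generated subgroup. So if the subgraph has enough cycles, it carries a configuration whose holonomies generate a dense subgroup of $G$. The stabilizer of this configuration consists of the constant central gauge transformations, and it is trivial if some vertex is unconstrained.

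Restriction to the gauge orbit of this configuration is an equivariant surjection between spaces of continuous functions. By the Peter--Weyl theorem, every irreducible representation trivial on the stabilizer occurs among the functions of the gauge field.

It remains to treat the case where all vertices are constrained and the total central character of $\pi$ is trivial only on $Z_0$. Since $V$ is self-conjugate, this character is a product of central characters of irreducible components of $V$. Place these components at further vertices of $X$, and call their product $\nu$. By the previous paragraph, $\pi\otimes\bar\nu$ occurs in the gauge field. Contracting with the matter representation $\nu$ gives $\pi$.

\subsection*{5. Whitehead brackets in a crossed cube}

Consider a crossed $d$-cube in which all pairings take values in a subgroup $U(1)$ of the top group. Assume that this subgroup is killed by every $\mu_i$ and pairs trivially with everything. Let $C_*$ be the total complex of the abelian quotient cube.

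The classifying space of the cube is that of the diagonal of a $d$-fold simplicial group $\mathbf G$ \cite{Loday,ES}. The iterated Moore complex of $\mathbf G$ has $M_I$ in the multidegree given by the indicator function of $I$. For disjoint $I$ and $J$, the pairing $h$ is the commutator of the degeneracies of its arguments.

Under our assumption, $\mathbf G$ is a central extension of an abelian $\mathbf V$ by an abelian $\mathbf K$, whose Moore complex is $U(1)$ in multidegree $(1,\dots,1)$. By the Eilenberg--Zilber theorem, the diagonal of $\mathbf K$ is a $K(U(1),d)$, and the homotopy groups of the diagonal of $\mathbf V$ are $H_*(C)$. The long exact sequence shows that the classifying space has $\pi_{p+1}=H_p(C)$ for $1\le p<d$, and that $U(1)$ injects into $\pi_{d+1}$.

Up to sign, the Whitehead bracket is the Samelson product in the diagonal of $\mathbf G$, which is induced by the commutator map \cite{Curtis}. Since the extension is central, the commutator factors through a bilinear multisimplicial map $\mathbf V\times\mathbf V\to\mathbf K$. On homotopy groups, such a map acts through the shuffle product. The shuffle map is associative and graded commutative, so this product can be computed one simplicial direction at a time. Only the terms of multidegree $(1,\dots,1)$ survive in $\mathbf K$. They come from complementary pairs $I,J$, each of which has a single shuffle and contributes $h(x_I,y_J)^{\pm1}$. This is (\ref{eq:bracket}).

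\end{document}
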